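# Unique Equilibria Without the Poincaré–Hopf Theorem: An Elementary Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper concerns the number of equilibria of a continuous-time nonlinear system in a compact, contractible and positively invariant manifold. Ye, Liu, Anderson and Cao showed, using the Poincaré–Hopf Theorem, that there is exactly one if the vector field points inward on the boundary and its Jacobian is Hurwitz at every equilibrium. We give a short, self-contained proof of the full theorem, with no use of degree, index, Euler characteristic or Brouwer's theorem. Following the flow for a state-dependent time, infinite near the equilibria, produces a map that is constant near each of its fixed points. A single integral then counts these points, and it equals one because a polynomial that is constant on an interval is constant everywhere. The proof also covers sets with corners and the discrete-time counterpart of the theorem.

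**Index Terms:** nonlinear systems, uniqueness of equilibria, fixed points, epidemic models

## I. Introduction

Models of epidemics and of interacting populations commonly take the form

$$\dot x=f(x),\qquad x\in\mathbb R^n. \tag{1}$$

An early step in analysing such a model is to count its equilibria. Solving $f(x)=0$ is seldom possible, but the equation can often be used to show that any solution it might have is stable. Ye, Liu, Anderson and Cao [1, Theorem 1] proved that, on a suitable contractible manifold, this local information forces the system to have exactly one equilibrium.

Their argument is brief once the Poincaré–Hopf Theorem is granted: every equilibrium has index $+1$ for $-f$, and the indices add up to the Euler characteristic, which is $1$. All of the difficulty lies in the cited theorem. Its standard proof [2] uses Sard's theorem, the classification of one-dimensional manifolds, homotopy invariance of the degree, the Gauss map and Morse theory. The related uniqueness criteria of [3]–[5] also rest on degree or index theory. Arguments based on Brouwer's theorem, such as those in [6], give existence but not uniqueness.

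This paper aims at a proof that is short even when none of this machinery is granted.

### A. Contributions of This Paper

The main contribution is a complete elementary proof of [1, Theorem 1], including manifolds of positive codimension. The idea is to use the stability hypothesis dynamically, instead of reducing it to the sign of a determinant. Stability lets us follow the flow for an *infinite* time near the equilibria. This gives a continuous map $\Psi$ whose fixed points are the equilibria and which is constant near each of them. Near a fixed point, $x\mapsto x-\Psi(x)$ is then a translation, so there is no local index to define or compute. The map need only be continuous, so the boundary and the codimension of the manifold play no part in the count.

Several ingredients are classical and are not claimed as new.

- The integral identity in Lemma 1 is the change of variables formula of Lax [7]; see also Báez-Duarte [8]. We prove it by the polynomial device of Milnor [9] and Rogers [10], which Krylov [11] also uses. Their proofs of Brouwer's theorem are the closest earlier arguments.
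- Counting preimages by integrating a bump function against a Jacobian determinant is the idea behind Heinz's approach to the degree [12], [13].
- Extending a map by means of a neighbourhood retraction and a contraction goes back to Borsuk [14].
- Detecting equilibria with a short-time flow map is standard [6].

Experts in index theory will recognise the more general Corollary 1 below as a consequence of known index computations for asymptotically stable equilibria [15], [16]. What we offer is the reduction in Lemma 3 and the direct count in Lemma 2, which together make that theory unnecessary.

Section II collects the preliminaries, and Section III proves the theorem. Sections IV and V treat an epidemic model and the discrete-time counterpart, and Section VI concludes.

## II. Background and Preliminaries

### A. Notation

The Euclidean norm is $\|\cdot\|$, the open ball with centre $p$ and radius $\delta$ is $\mathcal B(p,\delta)$, and $\operatorname{dist}(x,\emptyset)=\infty$. The Jacobian of $f$ at $x$ is $df_x$, and $I_n$ is the identity matrix. We write $s(A)$ for the largest real part of an eigenvalue of $A$, and call $A$ *Hurwitz* if $s(A)<0$.

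The solution of (1) starting at $x$ is $\phi_t(x)$. A set $\mathcal M$ is *positively invariant* if $\phi_t(\mathcal M)\subset\mathcal M$ for all $t\ge0$. It is *contractible* if there are a point $c\in\mathcal M$ and a continuous $H:\mathcal M\times[0,1]\to\mathcal M$ with $H(x,0)=x$ and $H(x,1)=c$.

Manifolds in $\mathbb R^n$ are smoothly embedded, and $\operatorname{Int}(\mathcal M)=\mathcal M\setminus\partial\mathcal M$. At $x\in\partial\mathcal M$, the tangent directions into $\mathcal M$ form a closed half-space of $T_x\mathcal M$. We say that $f$ *points inward* at $x$ if $f(x)$ lies in the interior of that half-space. In particular, $f(x)\ne0$.

### B. Two Standard Facts

Apart from multivariable calculus, continuity of the flow and the Weierstrass approximation theorem, the proof uses two local facts.

**Proposition 1 (Linearisation [17, Ch. 4]).** *Let $f$ be $C^1$ near $p$, with $f(p)=0$ and $df_p$ Hurwitz. Then there are $C,a>0$ such that*

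$$\|\phi_t(x)-p\|\le Ce^{-at}\|x-p\| \tag{2}$$

*for all $t\geq0$ and all $x$ in a neighbourhood of $p$.*

Call a compact set $\mathcal M\subset\mathbb R^n$ a *neighbourhood retract* if, for some $\delta_0>0$, there is a continuous map $\pi:\{x:\operatorname{dist}(x,\mathcal M)\le\delta_0\}\to\mathcal M$ that is the identity on $\mathcal M$.

**Proposition 2.** *Every compact smooth manifold in $\mathbb R^n$, with or without boundary, is a neighbourhood retract. So is every nonempty compact convex set.*

One takes $\pi(x)$ to be the point of $\mathcal M$ nearest to $x$. The short verification is in the Appendix.

### C. A Motivating Example

Stability and connectedness alone do not give uniqueness. On the unit sphere in $\mathbb R^3$, with $e_3=[0,0,1]^\top$, the field

$$f(x)=x_3(e_3-x_3x)+e_3\times x$$

vanishes exactly at the two poles. At each pole its tangential Jacobian has eigenvalues $-1\pm i$.

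Nor is existence a formality. If $g$ were a smooth self-map of the closed unit ball without fixed points, then $f(x)=g(x)-x$ would point inward and satisfy the Jacobian condition vacuously. The theorem therefore contains Brouwer's theorem, and any self-contained proof needs a global step. For us, that step is Lemma 1.

## III. An Elementary Proof for a Class of Nonlinear Systems

### A. Counting Fixed Points

**Lemma 1.** *Let $u:\mathbb R^n\to\mathbb R^n$ be smooth and vanish outside an open ball $\mathcal B$. For every continuous $\rho:\mathbb R^n\to\mathbb R$,*

$$\int_{\mathcal B}\rho\big(x-u(x)\big)\det(I_n-du_x)\,dx=\int_{\mathcal B}\rho(x)\,dx. \tag{3}$$

*Proof.* By the Weierstrass theorem, we may assume that $\rho$ is a polynomial. Then

$$P(t)=\int_{\mathcal B}\rho\big(x-tu(x)\big)\det(I_n-t\,du_x)\,dx$$

is a polynomial in $t$. For small $|t|$, the map $tu$ is a contraction, so $x\mapsto x-tu(x)$ is a bijection of $\mathbb R^n$. Its Jacobian determinant is positive for small $|t|$, so it is a diffeomorphism. It fixes every point outside $\mathcal B$, and hence maps $\mathcal B$ onto $\mathcal B$. Changing variables gives $P(t)=\int_{\mathcal B}\rho$ for all small $|t|$. The polynomial $P$ is therefore constant, and $t=1$ gives (3). ∎

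**Lemma 2.** *Let $\mathcal M\subset\mathbb R^n$ be a compact, contractible neighbourhood retract. If a continuous map $\Psi:\mathcal M\to\mathcal M$ is constant near each of its fixed points, then it has exactly one fixed point.*

*Proof.* We first extend $\Psi$ to $\mathbb R^n$. With $H$, $c$, $\pi$ and $\delta_0$ as in Section II, define the continuous map

$$r(x)=\begin{cases}H\big(\pi(x),\operatorname{dist}(x,\mathcal M)/\delta_0\big)&\text{if }\operatorname{dist}(x,\mathcal M)\le\delta_0,\\ c&\text{otherwise,}\end{cases}$$

and put $G=\Psi\circ r$. Since $G$ takes values in $\mathcal M$ and $r$ is the identity on $\mathcal M$, the maps $G$ and $\Psi$ have the same fixed points, and $G$ is constant near each of them in $\mathbb R^n$. Outside a bounded set $G$ equals $\Psi(c)$, which we take as the origin. Thus $G$ has compact support.

The fixed points are isolated and form a compact set, so we may list them as $p_1,\dots,p_k$ with $k\ge0$. Choose $\delta>0$ such that $G=p_i$ on $\mathcal B(p_i,2\delta)$ for every $i$. The balls $\mathcal B_i=\mathcal B(p_i,\delta)$ are disjoint, because $G$ takes different values on them. On the closed set $\mathbb R^n\setminus\bigcup_i\mathcal B_i$, the function $\|x-G(x)\|$ is continuous, positive and tends to infinity with $\|x\|$. It is therefore at least $2\epsilon$ there, for some $\epsilon\in(0,\delta)$.

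Convolve $G$ with a mollifier of radius less than $\delta$, small enough that the result $u$ satisfies $\|u-G\|\le\epsilon$ everywhere. Then $u$ is smooth, has compact support, and

$$u=p_i\ \text{ on }\mathcal B_i,\qquad \|x-u(x)\|\ge\epsilon\ \text{ outside }\textstyle\bigcup_i\mathcal B_i. \tag{4}$$

Take a continuous $\rho$ with integral $1$ that vanishes outside $\mathcal B(0,\epsilon)$. Apply Lemma 1 on a ball containing $\mathcal B(0,\epsilon)$, the $\mathcal B_i$ and the support of $u$. By (4), identity (3) reads

$$\sum_{i=1}^k\int_{\mathcal B_i}\rho(x-p_i)\,dx=1.$$

Each term equals $1$, so $k=1$. ∎

### B. From Equilibria to Fixed Points

**Definition 1 (Sink).** An equilibrium $p$ in a positively invariant set $\mathcal M$ is a *sink in $\mathcal M$* if it has a relatively open neighbourhood $\mathcal W_p\subset\mathcal M$ on which $\phi_t\to p$ uniformly as $t\to\infty$.

**Lemma 3.** *Let $f$ be $C^1$, and let $\mathcal M$ be compact and positively invariant for (1). Suppose that every equilibrium in $\mathcal M$ is a sink in $\mathcal M$. Then there is a continuous map $\Psi:\mathcal M\to\mathcal M$ whose fixed points are exactly these equilibria, and which is constant near each of them.*

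*Proof.* Let $\mathcal E$ be the compact, possibly empty, set of equilibria in $\mathcal M$. Put

$$\mathcal W=\bigcup_{p\in\mathcal E}\mathcal W_p,\qquad \mathcal K=\mathcal M\setminus\mathcal W.$$

The sets $\mathcal W_p$ are disjoint, since a trajectory has at most one limit. Define $\phi_\infty=p$ on $\mathcal W_p$. By uniform convergence, $(t,x)\mapsto\phi_t(x)$ is continuous on $[0,\infty]\times\mathcal W$, as well as on $[0,\infty)\times\mathcal M$.

On the compact set $\mathcal K$, the field $f$ has no zero, and

$$\frac{\phi_\tau(x)-x}{\tau}=\frac1\tau\int_0^\tau f(\phi_t(x))\,dt\longrightarrow f(x)$$

uniformly as $\tau\downarrow0$. We may therefore fix $\tau>0$ such that $\phi_\tau$ has no fixed point in $\mathcal K$. Choose $\eta>0$ with $\operatorname{dist}(p,\mathcal K)>\eta$ for all $p\in\mathcal E$, and define

$$T(x)=\frac{\tau}{\max\{0,\,1-\operatorname{dist}(x,\mathcal K)/\eta\}},\qquad \Psi(x)=\phi_{T(x)}(x),$$

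where $\tau/0=\infty$. The function $T:\mathcal M\to[\tau,\infty]$ is continuous, equals $\tau$ on $\mathcal K$, and equals $\infty$ near $\mathcal E$. Hence $\Psi$ is well defined and continuous, and it equals $p$ near each $p\in\mathcal E$.

Finally, suppose that $\Psi(x)=x$. The choice of $\tau$ excludes $x\in\mathcal K$, so $x\in\mathcal W_p$ for some $p$. If $T(x)=\infty$, then $x=p$. Otherwise the trajectory of $x$ is periodic and converges to $p$, so again $x=p$. ∎

### C. Uniqueness of the Equilibrium

We can now prove [1, Theorem 1].

**Theorem 1 (Unique Equilibrium).** *Let $f$ be smooth, and let $\mathcal M\subset\mathbb R^n$ be a compact, contractible, smooth manifold with boundary, of dimension $m\le n$. Assume that*

1. *$\mathcal M$ is positively invariant for (1), and $f$ points inward on $\partial\mathcal M$;*
2. *$df_p$ is Hurwitz at each zero $p\in\mathcal M$ of $f$.*

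*Then $\mathcal M$ contains exactly one equilibrium of (1). It lies in $\operatorname{Int}(\mathcal M)$ and is locally exponentially stable.*

*Proof.* Since $f$ does not vanish on $\partial\mathcal M$, every equilibrium in $\mathcal M$ is interior. By Proposition 1, each is locally exponentially stable, and hence a sink in $\mathcal M$. Lemma 3 provides a map $\Psi$ whose fixed points are these equilibria. By Proposition 2 and Lemma 2, it has exactly one. ∎

**Remark 1.** When $m<n$, Assumption 2 may refer either to the $n\times n$ Jacobian or only to its restriction to $T_p\mathcal M$. The proof covers both readings. For the second, positive invariance makes $f$ tangent to $\mathcal M$, and we apply Proposition 1 in a chart at the interior point $p$. This gives (2) for $x\in\mathcal M$ near $p$. Stability then holds relative to $\mathcal M$, which is all that Lemma 3 needs.

Lemmas 2 and 3 mention neither Jacobians at equilibria nor a boundary, so they immediately give more.

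**Corollary 1.** *Let $f$ be $C^1$, and let $\mathcal M$ be a compact, contractible neighbourhood retract that is positively invariant for (1). If every equilibrium in $\mathcal M$ is a sink in $\mathcal M$, then $\mathcal M$ contains exactly one equilibrium.*

## IV. A Network Model of Epidemics

The epidemic application in [1] requires the edges and corners of an invariant box to be rounded off. Corollary 1 applies to the box itself. Consider the susceptible–infected–susceptible model of [18], with the feedback introduced in [1]:

$$\dot x_i=f_i(x)=-\big(d_i+h_i(x_i)\big)x_i+(1-x_i)(Bx)_i,\qquad x\in[0,1]^n. \tag{5}$$

Here $n\ge2$, the matrix $B$ is nonnegative and irreducible, and $D=\operatorname{diag}(d_i)$ with $d_i>0$. Each $h_i$ is smooth and nondecreasing, with $h_i(0)=0$. We recover the existence and uniqueness statements of [1, Theorems 2 and 4].

**Theorem 2.** *If $\sigma=s(B-D)>0$, then (5) has exactly one nonzero equilibrium in $[0,1]^n$. It lies in $(0,1)^n$ and is locally exponentially stable.*

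*Proof.* The Perron–Frobenius Theorem gives a vector $y$ with positive entries such that $(B-D)y=\sigma y$. For small $\epsilon>0$, let $\mathcal M_\epsilon=\prod_i[\epsilon y_i,1]$. On the face $x_i=1$ we have $f_i<0$. On the face $x_i=\epsilon y_i$ we have

$$f_i(x)\ge\epsilon y_i\big(\sigma-h_i(\epsilon y_i)-\epsilon(By)_i\big)>0.$$

Thus $\mathcal M_\epsilon$ is positively invariant and has no equilibrium on its boundary.

At an equilibrium $p\in\mathcal M_\epsilon$, the matrix $J=df_p$ has nonnegative off-diagonal entries, and

$$(Jp)_i=-h_i'(p_i)p_i^2-p_i(Bp)_i<0.$$

Gershgorin's theorem, applied to $\operatorname{diag}(p)^{-1}J\operatorname{diag}(p)$, shows that $J$ is Hurwitz. By Propositions 1 and 2 and Corollary 1, $\mathcal M_\epsilon$ contains exactly one equilibrium, and it is locally exponentially stable.

At any equilibrium $p\in[0,1]^n$, the equality $p_i=0$ forces $(Bp)_i=0$. By irreducibility, a nonzero equilibrium therefore has only positive entries. Any two such equilibria lie in a common $\mathcal M_\epsilon$, and so coincide. ∎

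## V. A Discrete-Time Counterpart

The following result, [1, Theorem 6], originates in [19], where it is derived from the Lefschetz–Hopf Theorem. It too follows from Lemma 2.

**Theorem 3.** *Let $X$ be a compact, contractible, smooth manifold, possibly with boundary, and let $G:X\to X$ be smooth. Suppose that $dG_p$ has spectral radius less than $1$ at every fixed point $p$. Then $G$ has exactly one fixed point, and nearby orbits converge to it exponentially fast.*

*Proof.* Embed $X$ in a Euclidean space. At a fixed point $p$, take a chart onto $\mathbb R^m$ or a closed half-space, with $p$ at the origin. Choose a norm $|\cdot|$ in which $dG_p$ has operator norm less than $1$. For some $q<1$ and $\delta>0$, we then have $|G(v)|\le q|v|$ on the chart neighbourhood $\mathcal N_p=\{v:|v|\le\delta\}$.

This gives local exponential convergence. It also shows that the fixed points are isolated, hence finite in number, so the $\mathcal N_p$ can be taken disjoint.

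On each $\mathcal N_p$, replace $G(v)$ by $\theta(|v|)G(v)$, where $\theta:[0,\delta]\to[0,1]$ is continuous, equal to $0$ near $0$ and equal to $1$ near $\delta$. The result is a continuous self-map of $X$. It has the same fixed points as $G$, since $|\theta(|v|)G(v)|\le q|v|$, and it is constant near each of them. Proposition 2 and Lemma 2 complete the proof. ∎

## VI. Conclusions

The unique equilibrium theorem of [1] has been proved in full by elementary analysis. Stability turns the flow into a map that is constant near its fixed points, contractibility extends that map to $\mathbb R^n$, and a polynomial identity shows that the number of fixed points is one. The same count handles invariant boxes and discrete-time systems. As in [1, Theorem 1], no conclusion is drawn about global convergence or the absence of periodic orbits.

## Appendix: Proof of Proposition 2

It suffices to find $\delta_0>0$ such that every $x$ with $\operatorname{dist}(x,\mathcal M)\le\delta_0$ has a unique nearest point $\pi(x)\in\mathcal M$. Continuity is then automatic: if $x_j\to x$, every limit point of $\pi(x_j)$ is nearest to $x$, and so equals $\pi(x)$.

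For a convex set, the midpoint of two distinct nearest points would be nearer still, so any $\delta_0$ will do.

For a manifold, suppose that there are points $x_j$ with $\operatorname{dist}(x_j,\mathcal M)\to0$, each having two distinct nearest points. Passing to a subsequence, we may assume that $x_j\to a\in\mathcal M$. Let $\psi$ parametrise $\mathcal M$ near $a$ by a ball or half-ball, with $\psi(0)=a$. For large $j$, the two nearest points are $\psi(v_j)$ and $\psi(w_j)$, where $v_j\ne w_j$ and both tend to $0$.

The Hessian in $v$ of $\|\psi(v)-x\|^2$ at $(v,x)=(0,a)$ is $2\,d\psi_0^\top d\psi_0$. This is positive definite, and the Hessian remains so nearby. For large $j$, the function $v\mapsto\|\psi(v)-x_j\|^2$ is therefore strictly convex on the segment from $v_j$ to $w_j$. The midpoint of that segment gives a nearer point of $\mathcal M$, a contradiction. ∎
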